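\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathsf A}
\newcommand{\D}{\mathsf D}
\newcommand{\X}{\mathsf X}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Dirac reductions of higher order Painlev\'e systems\\ of types $A$ and $D$}
\vskip .3in
{\bf ABSTRACT}
\end{center}

\noindent
The Noumi--Yamada systems of type $A^{(1)}_{N-1}$ and the Sasano systems of type $D^{(1)}_N$ are written as Lagrangian chains with fixed ends. Dirac reduction at an inner site splits either system into two members of the same series. In particular, it takes coupled Painlev\'e V to coupled Painlev\'e VI. A similar constraint takes the Fuji--Suzuki--Tsuda system to the Sasano system. For odd $N$ we classify the regular affine constraints that preserve the Painlev\'e property, and we show that the reduction $N\to N-1$ is a limit of unconstrained motion.

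\section{Introduction}

Painlev\'e equations govern correlation functions of the Ising model \cite{WMTB} and of the impenetrable Bose gas \cite{JMMS}. They also arise as similarity reductions of soliton equations. Their affine Weyl group symmetries have led to generalizations of higher order, and this paper concerns two infinite series of them. In both series the member labelled by $N=2n+1$ or $N=2n+2$ has order $2n$.

The first series consists of the Noumi--Yamada systems \cite{NY} of type $A^{(1)}_{N-1}$, denoted here by $\A_N$. They are equivalent to the periodic dressing chains \cite{VS,Adler}
\begin{equation}\label{dress}
\dot v_k+\dot v_{k+1}=v_{k+1}^2-v_k^2+\alpha_k,\qquad k\in\mathbb Z/N,
\end{equation}
with null root $\delta=\sum_k\alpha_k$.

The second series consists of Sasano's systems \cite{Sas,SY} of type $D^{(1)}_N$, denoted by $\D_N$. Their parameters satisfy
\[
\delta=\alpha_0+\alpha_1+2(\alpha_2+\dots+\alpha_{N-2})+\alpha_{N-1}+\alpha_N=1 .
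\]
For $N=2n+1$ the time is $\tau$ and the Hamiltonian is of coupled Painlev\'e V form:
\begin{align}
\tau H={}&\sum_{i=1}^n\Big(q_i(q_i-1)p_i(p_i+\tau)+\big(\beta_i(1-q_i)-\beta_i'q_i\big)p_i+\alpha_{2i}\tau q_i\Big)\nonumber\\
&+2\sum_{i<j}q_i\big((q_i-1)p_i+\alpha_{2i}\big)p_j .\label{HV}
\end{align}
Here $\beta_i=\alpha_0+\sum_{j<i}\alpha_{2j+1}$ and $\beta_i'=\alpha_1+\sum_{j<i}(2\alpha_{2j}+\alpha_{2j+1})$, and sums over $j<i$ start at $j=1$. The nodes are numbered in the order opposite to that of \cite{Sas5}.

For $N=2n+2$ the time is $s$ and the Hamiltonian is of coupled Painlev\'e VI form \cite{FISS}:
\begin{align}
s(s-1)H={}&\sum_{i=1}^n\Big(q_i(q_i-1)(q_i-s)p_i^2-\Theta_i(q_i)p_i+\alpha_{2i}(\alpha_{2i}+\theta_i^\infty)q_i\Big)\nonumber\\
&+2\sum_{i<j}(q_i-s)p_iq_j\big((q_j-1)p_j+\alpha_{2j}\big),\label{HVI}
\end{align}
where $\Theta_i=(\theta_i^s-1)q(q-1)+\theta_i^1q(q-s)+\theta_i^0(q-1)(q-s)$ and
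\begin{align*}
\theta_i^s&=\alpha_1+\sum_{j<i}\alpha_{2j+1},&
\theta_i^\infty&=\alpha_0+\sum_{j<i}(2\alpha_{2j}+\alpha_{2j+1}),\\
\theta_i^0&=\alpha_N+\sum_{j=i}^{n-1}\alpha_{2j+1},&
\theta_i^1&=\alpha_{N-1}+\sum_{j=i}^{n-1}(\alpha_{2j+1}+2\alpha_{2j+2}).
\end{align*}

In reference \cite{AGZ12} Aratyn, Gomes and Zimerman obtained $\A_{2M}$ from $\A_{2M+1}$ by Dirac reduction. In \cite{AGZ22} they showed that their constraint freezes one of the variables $v_k$. Both papers treat this one constraint, and \cite{AGZ12} asks for an extension beyond type $A$.

We give such an extension by describing both series with the Lagrangian
\begin{equation}\label{L}
L=\sum_{j=1}^N\big(u_j\dot u_{j-1}-h_j\big),\quad
h_j=\begin{cases}\frac13(u_j-u_{j-1})^3+b_j(u_j-u_{j-1}),&\text{type }A,\\[2pt]
(-1)^j\big(\frac12u_{j-1}^2u_j^2+b_ju_{j-1}u_j\big),&\text{type }D.\end{cases}
\end{equation}
The $b_j$ are constants, and the end values $u_0(t)$, $u_N(t)$ are prescribed. For earlier work on Lagrangian chains and on boundary conditions for lattices see \cite{AMS,AH}.

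We call a function of $t$ \emph{admissible} if it is $c_0+\nu t$ in type $A$, or $c_0e^{\nu t}$ with $c_0\ne0$ in type $D$. We will see that the chain with admissible ends is $\A_N$ or $\D_N$. This includes their autonomous limits $\delta=0$, and the cases $N=1,2$, which have no degrees of freedom. Let $\X$ stand for $\A$ or $\D$. Our results are as follows.

\begin{enumerate}
\item[(I)] \emph{Let $N\ge5$ and $0<k<N$, with $k$ even if $N$ is even. Impose $u_k=c(t)$ on $\X_N$, with $c$ such that both resulting pieces of the chain are nondegenerate in the sense of Section 2. If $c$ is admissible, Dirac reduction gives the decoupled product
\[
\X_N\longrightarrow\X_k\times\X_{N-k}.
\]
For any other $c$ the reduced system has movable branch points.}

\item[(II)] \emph{Dirac reduction takes the symmetric form of the Fuji--Suzuki--Tsuda system of type $A^{(1)}_{2n+1}$ to $\D_{2n+2}$. All values of the parameters of $\D_{2n+2}$ occur.}

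\item[(III)] \emph{Let $N\ge5$ be odd and let $\phi=0$ be a regular affine constraint on $\X_N$. In type $D$ assume that it misses the point $u_1=\dots=u_{N-1}=0$. Suppose the reduced system has the Painlev\'e property for all values of the parameters. Then the constraint is $u_k=c(t)$ with $c$ admissible, up to a cyclic shift of the $v_j$ in type $A$.}

\item[(IV)] \emph{Let $N\ge5$ be odd, $k=N-1$, and $c$ admissible. Every solution of the reduced system $\X_{N-1}$ is locally a uniform limit of solutions of unconstrained systems $\X_N$, with $b_N$ and $u_N$ tending to infinity.}
\end{enumerate}

In (III), \emph{regular} means that the bracket of the primary and secondary constraints is, on $\phi=0$, a nonvanishing function of $t$ alone, as it is in \cite{AGZ12}. The \emph{Painlev\'e property} means that every local solution extends meromorphically to any disc on which the reduced equations are holomorphic.

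The reduction of \cite{AGZ12,AGZ22} is the case $\X=\A$, $N=2M+1$, $k=2M$ of (I). The corresponding case in type $D$ takes \eqref{HV} to \eqref{HVI}.

\section{Chain Variables and Canonical Coordinates}

The Euler--Lagrange equations of \eqref{L} are
\begin{equation}\label{EL}
\dot u_{k+1}-\dot u_{k-1}=-\frac{\partial(h_k+h_{k+1})}{\partial u_k},\qquad 0<k<N .
\end{equation}
We call the chain \emph{nondegenerate} under the following conditions. In type $A$, we require $u_N\ne u_0$ if $N$ is even. In type $D$, we require $u_0u_N\ne0$, and also $u_N^2\neq u_0^2$ if $N$ is even. We always work where these conditions hold. Reversing the order of the sites, together with the direction of time if necessary, gives a chain of the same type.

Put $\alpha_k=b_{k+1}-b_k$ for $0<k<N$, and
\[
q_i=u_{2i},\qquad y_i=u_{2i+1},\qquad p_i=y_i-y_{i-1},\qquad y=y_n,
\]
so that $y_i=y-\sum_{j>i}p_j$. We write $\simeq$ for equality up to total derivatives and functions of $t$. Then
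\begin{equation}\label{kin}
\sum_{j=1}^Nu_j\dot u_{j-1}\simeq\sum_{i=1}^np_i\dot q_i+y_0\dot u_0-\begin{cases}0,&N\text{ odd},\\ y\,\dot u_N,&N\text{ even}.\end{cases}
\end{equation}
For odd $N$, $y=u_N$ is prescribed. For even $N$, $y$ is an auxiliary variable and is eliminated by its own algebraic equation. In both cases we obtain $L\simeq\sum p_i\dot q_i-K$. The formulas for $K$ below hold for arbitrary end values.

\paragraph{Type $A$.}
Only differences of the $u_j$ enter \eqref{EL}, so we set $u_0=0$ and $u_N=\sigma$. For $v_j=u_j-u_{j-1}$, equations \eqref{EL} are \eqref{dress} with $k\ne0$. The equation with $k=0$ follows from their sum, with
\begin{equation}\label{a0}
\alpha_0=2\dot\sigma-\alpha_1-\dots-\alpha_{N-1}.
\end{equation}
Thus the chain with admissible ends is $\A_N$, with $\delta=2\dot\sigma$.

To find $K$, put $S=\sum q_ip_i$ and
\[
K_0=\sum_i q_ip_i(q_i+p_i)+2\sum_{i<j}q_ip_ip_j+\sum_i\Big(p_i\sum_{j\le i}\alpha_{2j-1}-\alpha_{2i}q_i\Big).
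\]
The first $2n+1$ terms $h_j$ add up to $K_0-2yS+\frac13y^3+(b_{2n+1}-\sum_{i\le n}\alpha_{2i-1})y$. For even $N$ we add $h_N+y\dot\sigma$. The terms containing $y$ are then
\[
\sigma y^2-(\sigma^2+2S+\bar\alpha-\dot\sigma)y,\qquad \bar\alpha=\alpha_1+\alpha_3+\dots+\alpha_{N-1}.
\]
Hence
\begin{equation}\label{KA}
K\simeq\begin{cases}K_0-2\sigma S,&N\text{ odd},\\ K_0-\sigma S-S(S+\bar\alpha-\dot\sigma)/\sigma,&N\text{ even}.\end{cases}
\end{equation}
With $\sigma=-t$ and $\sigma=-2t$ respectively, these are the two Hamiltonians of \cite{AGZ12}.

\paragraph{Type $D$.}
At a site where $u_j$ is prescribed, put $\rho_j=(-1)^j\dot u_j/u_j$. Define
\begin{equation}\label{roots}
\alpha_0=b_1+b_2+2\rho_0,\qquad\alpha_N=-b_{N-1}-b_N-2\rho_N .
\end{equation}
Then $\delta=2(\rho_0-\rho_N)$. For a polynomial $X(q)$ of degree at most two we write
\[
X_i=X(q_i)p_i+\tfrac12\alpha_{2i}X'(q_i),\qquad [X]=\sum_iX_i,
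\]
and for two such polynomials
\[
\langle X,Y\rangle=\sum_iX_iY_i+2\sum_{i<j}X_iY_j .
\]
With $z_i=\frac12(b_{2i}+b_{2i+1})$ we have
\begin{equation}\label{pair}
h_{2i}+h_{2i+1}=-\tfrac12(y_i+y_{i-1})(q_i^2p_i+\alpha_{2i}q_i)-z_iq_ip_i .
\end{equation}
Let $A=q^2-u_0^2$, $m_0=(b_1+\rho_0)u_0$ and $m_N=(b_N+\rho_N)u_N$. Summing \eqref{pair} and adding the first bond gives
\[
\sum_{j=1}^{2n+1}h_j-y_0\dot u_0=\tfrac12\langle A,1\rangle+m_0[1]-\sum_iz_iq_ip_i-y\big([A]+m_0\big)-\tfrac12u_0^2y^2 .
\]
For odd $N$ we set $y=u_N$. For even $N$ we add $\frac12u_N^2y^2+m_Ny$, eliminate $y$, and use $[A]^2=\langle A,A\rangle$. The result is
\begin{equation}\label{KD}
K\simeq\langle A,B\rangle+\sum_iC^{(i)}_i,\qquad C^{(i)}=m_0+\ell A-z_iq,
\end{equation}
where, with $\Delta=u_N^2-u_0^2$,
\[
(B,\ell)=\big(\tfrac12,\,-u_N\big)\ \ (N\text{ odd}),\qquad
(B,\ell)=\Big(\frac{u_N^2-q^2}{2\Delta},\,\frac{m_N-m_0}{\Delta}\Big)\ \ (N\text{ even}).
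\]
In both cases the Wronskian $W=A'B-AB'$ equals $q$.

Now let the ends be admissible. If $\delta=0$, rescaling $u_j$ by $\exp(-(-1)^j\rho_0t)$ makes the chain autonomous. Otherwise we divide the $b_j$ and the $u_j$ with odd $j$ by $\delta$, and multiply $t$ by $\delta$. This preserves \eqref{EL} and makes $\delta=1$.

For odd $N$ put
\[
q_i=u_0(2\hat q_i-1),\qquad p_i=\frac{\hat p_i}{2u_0},\qquad\tau=-4u_0u_N .
\]
Then $\dot\tau=\tau/2$, and the new Hamiltonian is $\hat K=K-\rho_0\sum q_ip_i$. In the new variables, with $\hat A=\hat q(\hat q-1)$,
\[
2\hat K\simeq\langle\hat A,1\rangle+\tau[\hat A]+\sum_i\big(b_1+\rho_0-(z_i+\rho_0)(2\hat q_i-1)\big)\hat p_i .
\]
Separate the quadratic and coupling terms of \eqref{HV} and the terms containing $\tau$. The remaining coefficient of $\hat p_i$ is
\[
b_1+\rho_0-\sum_{j<i}\alpha_{2j}-(b_{2i}+\rho_0)(2\hat q_i-1)=\beta_i(1-\hat q_i)-\beta_i'\hat q_i .
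\]
So $2\hat K\simeq\tau H$ with $H$ as in \eqref{HV}, and the chain is $\D_{2n+1}$.

For even $N$ we use a time-dependent M\"obius transformation $g$, lifted by
\[
\hat q_i=g(q_i),\qquad\hat p_i=\big(p_i-\tfrac12\alpha_{2i}g''(q_i)/g'(q_i)\big)/g'(q_i).
\]
This map is canonical. It sends $X_i$ to $\hat X_i$, where $\hat X\circ g=g'X$. It also adds $[G]$ to the Hamiltonian, where $G\circ g=\partial_tg$. Hence it preserves the form $\langle A,B\rangle+\sum C^{(i)}_i$. At each simple root $r(t)$ of $AB$ it preserves the numbers
\[
\kappa_i(r)=\frac{C^{(i)}(r)-\dot r}{W(r)},
\]
which are also unchanged by a change of time variable. At a fixed root $r=\infty$, $\kappa_i$ is the ratio of the coefficients of $q^2$ in $C^{(i)}$ and $W$.

We take
\begin{equation}\label{mob}
g(q)=\frac{(u_0+u_N)(q+u_N)}{2u_N(q+u_0)},\qquad s=\frac{(u_0+u_N)^2}{4u_0u_N},
\end{equation}
which sends $u_0,-u_0,u_N,-u_N$ to $s,\infty,1,0$. By \eqref{KD}, the invariants at these four points are
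\begin{equation}\label{kap}
b_1-z_i,\qquad-b_1-2\rho_0-z_i,\qquad b_N-z_i,\qquad-b_N-2\rho_N-z_i .
\end{equation}

On the other hand, \eqref{HVI} reads $s(s-1)H\simeq\langle A,B\rangle+\sum C^{(i)}_i$ with $A=q-s$, $B=q(q-1)$ and
\[
C^{(i)}=-\Theta_i-\tfrac12\alpha_{2i}(AB)'+A\sum_{j>i}\alpha_{2j}-B\sum_{j<i}\alpha_{2j}.
\]
The invariants of $H$ are therefore
\begin{align*}
\kappa_i(s)&=-\theta_i^s-\tfrac12\alpha_{2i}-\sum_{j<i}\alpha_{2j},&
\kappa_i(\infty)&=-\theta_i^\infty-\tfrac12\alpha_{2i}+\sum_{j<i}\alpha_{2j},\\
\kappa_i(1)&=\theta_i^1+\tfrac12\alpha_{2i}-\sum_{j>i}\alpha_{2j},&
\kappa_i(0)&=\theta_i^0+\tfrac12\alpha_{2i}+\sum_{j>i}\alpha_{2j}.
\end{align*}
By \eqref{roots} and $\alpha_k=b_{k+1}-b_k$, they coincide with \eqref{kap}.

These invariants determine the Hamiltonian. Indeed, in the time $s$ we may write $A=q-s$ and $B=\mu q(q-1)$. The invariants at $0,1,\infty$ fix $C^{(i)}/\mu$, and the relation $C^{(i)}(s)-\kappa_i(s)W(s)=1$ then fixes $\mu$. So the chain is $\D_{2n+2}$.

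\section{From $\X_N$ to $\X_k\times\X_{N-k}$ via Dirac Reduction}

Let $k=2m$; for odd $N$ this can be arranged by reversing the sites. The primary constraint and the secondary constraint \cite{HT} are
\[
\phi=q_m-c(t),\qquad\psi=\frac{\partial K}{\partial p_m}-\dot c .
\]
On $\phi=0$ their bracket is $\partial^2K/\partial p_m^2$. By \eqref{KA} and \eqref{KD} it equals
\[
\begin{array}{c|cc}
&N\text{ odd}&N\text{ even}\\\hline
\text{type }A&2c&2c(\sigma-c)/\sigma\\
\text{type }D&c^2-u_0^2&(c^2-u_0^2)(u_N^2-c^2)/\Delta
\end{array}
\]
This is nonzero when both pieces of the chain are nondegenerate. So the constraints are second class, and $\psi=0$ determines $p_m$.

Dirac's equations are the Euler--Lagrange equations of $\sum p_i\dot q_i-K+\lambda\phi$. The term $\lambda\phi$ does not involve the auxiliary variable $y$, so they are also the equations of $L+\lambda(u_k-c)$. The equation at site $k$ only determines $\lambda$. The equations at the other sites are \eqref{EL} with $u_k=c(t)$.

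Only neighbouring sites interact in $L$. We are therefore left with two independent chains, of lengths $k$ and $N-k$, with ends $(u_0,c)$ and $(c,u_N)$. In type $D$ with odd $k$, the second chain takes the form \eqref{L} after $t\to-t$. If $c$ is admissible, Section 2 identifies the two chains with $\X_k$ and $\X_{N-k}$. This proves the first half of (I).

The parameters of the two factors follow from \eqref{a0} and \eqref{roots}. Their null roots are
\[
\big(2\dot c,\ 2\dot\sigma-2\dot c\big)\ \text{ in type }A,\qquad
\big(2\rho_0-2\rho_k,\ 2\rho_k-2\rho_N\big)\ \text{ in type }D .
\]
In both cases they add up to $\delta$. Repeating the reduction gives $\X_{k_1}\times\dots\times\X_{k_r}$ for any decomposition $N=k_1+\dots+k_r$ with at most one odd part. The constraint of \cite{AGZ12} is, after a cyclic shift, $u_{2M}=-2t$ with $u_{2M+1}=-t$.

We turn to (II). Let $N=2n+2$, $\alpha_1+\dots+\alpha_N=1$, $b_j=-(\alpha_j+\dots+\alpha_N)$ and $b_{N+1}=0$. Suzuki's symmetric form \cite[Appendix B]{Suz}, with indices shifted by one, has time $T$ and Hamiltonian
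\[
TH=\sum_{i=1}^{n+1}\big(\tfrac12q_i^2p_i^2+b_{2i+1}q_ip_i\big)+\sum_{j<i}Q_ip_j+\frac T{1-T}\sum_{i,j}Q_ip_j,
\]
where $Q_i=q_i(q_ip_i+\alpha_{2i})$. Fixing the integral $\sum q_ip_i$ and dividing by its flow gives the Fuji--Suzuki--Tsuda system \cite{Suz,Tsuda}. We keep the full phase space and set
\[
u_{2i}=q_i,\qquad u_{2i+1}=y_i=\sum_{j\le i}p_j+\frac T{1-T}\sum_{j=1}^{n+1}p_j,\qquad u_0=\frac{u_N}T,\qquad T=e^{-t}.
\]
Then $y_0=Ty_{n+1}$, and \eqref{pair} gives $TH=-\sum_{j=2}^{N+1}h_j$ with the $h_j$ of type $D$. Since $b_1=-1$,
\[
y_{n+1}\dot q_{n+1}-h_{N+1}=y_0\dot u_0-u_0y_0+\tfrac12u_0^2y_0^2=y_0\dot u_0-h_1 .
\]
By \eqref{kin}, the Lagrangian is therefore \eqref{L} of type $D$. The only difference is that $u_N$ is varied, with $u_0=e^tu_N$.

Now impose $q_{n+1}=c_0T^{-\rho}$ with $c_0\ne0$. Varying $p_{n+1}$ shifts $y_0,\dots,y_n$ by a common amount. So the bracket of the constraints is a nonzero multiple of $u_N^2-u_0^2$, and does not vanish for $T\ne0,\pm1$. Both ends are now admissible, with $\rho_N=\rho$ and $\rho_0=\rho+1$, so $\delta=2$.

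After normalization we obtain \eqref{HVI} with $s=(1+T)^2/(4T)$. Its parameters numbered $1,\dots,N$ are
\[
\tfrac12\alpha_1,\ \dots,\ \tfrac12\alpha_{N-1},\ \ \tfrac12\alpha_{N-1}+\alpha_N-\rho ,
\]
and these are arbitrary. This proves (II).

\section{Constraints that Preserve the Painlev\'e Property}

We use Painlev\'e's scaling argument \cite{Ince}. Suppose that a substitution shrinking time about $t_0$ makes the equations holomorphic in a small parameter $\epsilon$. Suppose also that a solution at $\epsilon=0$ continues along a closed path without returning to its initial value. By continuous dependence the same holds for small $\epsilon\neq0$. The original system then has multivalued solutions in arbitrarily small discs about $t_0$.

\paragraph{The function $c(t)$.}
Consider a Hamiltonian
\begin{equation}\label{form}
K=\mu(t)\big(fp^2-\alpha(t)p\big)+R,\qquad\mu\ne0,
\end{equation}
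where $(f,p)$ is a canonical pair and $R$ is polynomial in $f$, $fp$ and the other canonical variables. We pass to a chart of the kind used in \cite{Sas,SY}, namely $p=1/Q$, $f=Q(\alpha+PQ)$. Then $p\,df$ equals $P\,dQ-\dot\alpha\log Q\,dt$ up to an exact form, and the new Hamiltonian is $\mu P+R+\dot\alpha\log Q$. Hence
\[
\dot Q=\mu+O(Q),\qquad\dot P=-\dot\alpha/Q+\text{polynomial},
\]
and the other equations are polynomial.

Put $t=t_0+\epsilon\xi$ and $Q=\epsilon\eta$. The limit system has the solution
\[
\eta=\mu(t_0)\xi,\qquad P=-\frac{\dot\alpha(t_0)}{\mu(t_0)}\log\xi .
\]
So there are movable branch points unless $\alpha$ is constant.

Now let $c$ in (I) be inadmissible. Since $N\ge5$, one of the two pieces has length at least three, and we consider that piece.

In type $A$ its parameter \eqref{a0} is not constant. A cyclic shift of the $v_j$ turns it into $\alpha_1$. The derivation of \eqref{KA} is valid for time-dependent parameters, and \eqref{KA} has the form \eqref{form} with $f=q_1$, $\mu=1$ and $\alpha=-\alpha_1$.

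In type $D$ we may assume that $c$ is the left end $u_0$ of the piece. Put $r=-u_0$ and $f=q_1-r$, which adds $-\dot rp_1$ to \eqref{KD}. Since $A(r)=0$, we obtain \eqref{form} with $\mu=W(r)=r$ and
\[
\alpha=-\tfrac12\alpha_2-\kappa_1(r)=b_1+b_2+2\dot c/c ,
\]
which is not constant. This completes the proof of (I).

\paragraph{Affine constraints in type $D$.}
Let $N$ be odd and $\phi=\sum_{k=1}^{N-1}\gamma_ku_k-c$ with $c\neq0$. The coefficients may depend holomorphically on $t$. Up to sign, the Hamiltonian vector $D$ of $\phi$ is given by
\[
D_{k+1}-D_{k-1}=\gamma_k,\qquad D_0=D_N=0 .
\]
Up to sign and a function of $t$, the bracket $\{\phi,\psi\}$ is the second derivative of $\sum h_j$ along $D$. This is the quadratic form
\[
\mathcal Q=\sum_k(-1)^k(D_{k-1}^2-D_{k+1}^2)u_k^2+4\sum_j(-1)^jD_{j-1}D_ju_{j-1}u_j .
\]
Regularity makes $\mathcal Q$ constant on a hyperplane that misses the origin. By homogeneity, $\mathcal Q$ is a multiple of $(\sum\gamma_ku_k)^2$. The multiple is nonzero, since otherwise $D_{k+1}^2=D_{k-1}^2$ for all $k$, which forces $D=0$.

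The form $\mathcal Q$ couples only adjacent sites. So $\gamma$ is supported on one site or on two adjacent sites $k,k+1$. In the second case put $U=\gamma_ku_k$ and $V=\gamma_{k+1}u_{k+1}$. Solving for $D$ gives $\mathcal Q=U^2+V^2$ for even $k$ and $\mathcal Q=U^2-4UV+V^2$ for odd $k$. Neither is a multiple of $(U+V)^2$. Hence the constraint fixes a single $u_k$, and (I) gives (III) in type $D$.

\paragraph{Affine constraints in type $A$.}
Here there are many more regular constraints. Let $N$ be odd and $\phi=\sum\gamma_jv_j-c$, with the $\gamma_j$ not all equal. Dirac's equations are
\begin{equation}\label{cons}
\dot v_k+\dot v_{k+1}=v_{k+1}^2-v_k^2+\alpha_k+\lambda(\gamma_{k+1}-\gamma_k),\qquad\sum v_j=\sigma,\qquad\phi=0 .
\end{equation}
Up to sign, the Hamiltonian vector $d$ of $\phi$ solves $d_k+d_{k+1}=\gamma_{k+1}-\gamma_k$, and so $\sum d_j=0$. The second derivative of $\sum h_j$ along $d$ is $2\sum d_j^2v_j$. Regularity therefore requires $d_j^2=a\gamma_j+a'$ with $a,a'$ independent of $j$.

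If $a=0$, all $d_j$ agree up to sign. Since $N$ is odd and $\sum d_j=0$, this gives $d=0$, which is excluded. After rescaling $\phi$ and adding a multiple of $\sum v_j-\sigma$, we may thus assume
\begin{equation}\label{bal}
\gamma_j=d_j^2,\qquad(d_{k+1}+d_k)(d_{k+1}-d_k-1)=0,\qquad c\ne0 .
\end{equation}
The middle relation says that $v_j=-d_j/t$ solves \eqref{dress} with zero parameters. So regular constraints correspond to the leading terms of poles of the dressing chain.

Going once around the cycle composes $N$ maps of the form $d\mapsto-d$ or $d\mapsto d+1$. If the first kind occurred an even number of times, the composite would be a translation by an odd integer, which has no fixed point. So it is $d\mapsto-d+2l$ with $l\in\mathbb Z$, and all $d_j$ are integers. In particular they do not depend on $t$.

We read $d$ as a closed walk on the heights $0,1,2,\dots$. An entry $m>0$ is a step up to height $m$, an entry $-m$ is a step down from height $m$, and an entry $0$ is a level step at height $0$. Since $N$ is odd, there is at least one zero. If, up to a cyclic shift,
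\begin{equation}\label{arc}
d=(1,-1,\dots,1,-1,0,\dots,0),
\end{equation}
then the constraint is $u_{2m}=c$, and (I) applies. It remains to exclude all other nonzero walks.

Suppose $d_{k+1}=-d_k$. Deleting these two entries gives a solution of \eqref{bal} of period $N-2$. If $\alpha_k=0$, equations \eqref{cons} are compatible with $v_k=-v_{k+1}$. They then split into a Riccati equation for $v_k$ and the system \eqref{cons} for the shorter walk. The latter has the same $c$, and $\alpha_{k-1}+\alpha_{k+1}$ is one of its parameters. Every local solution of the shorter system therefore lifts to the longer one. Hence the Painlev\'e property for all parameters passes to the shorter walk.

If the walk reaches height $2$, we delete peaks $(m,-m)$ until a single peak, of height $2$, remains. We then delete pairs of zeros. If it does not reach height $2$ and is not of the form \eqref{arc}, it has two peaks separated on both sides by zeros. We delete the other peaks and any surplus pairs of zeros. This leaves two cases:
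\[
\text{(a)}\ \ d=(1,2,-2,-1,0),\qquad\qquad\text{(b)}\ \ d=(1,-1,0,0,1,-1,0).
\]

In case (a) put $f=v_2+v_3$, $G=v_4-v_1$ and $m=v_3-v_2-2G$. Then $v_1+v_4=c-4f$ and $v_5=3f+\sigma-c$. Denote the $k$-th equation of \eqref{cons} by $E_k$. The combinations $E_2$, $E_1+E_2+E_3$ and $E_3-E_1-3(E_4-E_5)$ do not contain $\lambda$. They give
\begin{gather*}
\dot f=f(m+2G)+\alpha_2,\qquad cG=\dot c-\alpha_1-3\alpha_2-\alpha_3-2fm,\\
\dot m=-\tfrac12m^2-2mG+2(c-4f)^2-\tfrac12f^2-6(3f+\sigma-c)^2+\text{const}.
\end{gather*}
Put $f=\epsilon^{-2}F$, $m=\epsilon^{-1}M$, $t=t_0+\epsilon^3\xi$ and $c_0=c(t_0)$. The limit system is
\[
F'=-\frac{4F^2M}{c_0},\qquad M'=\frac{4FM^2}{c_0}-\frac{45}2F^2 .
\]
It has the invariant curve $F=4M^2/(15c_0)$, on which $M'=-8M^4/(15c_0^2)$. So $M$ is proportional to $\xi^{-1/3}$, and the Painlev\'e property fails.

In case (b), deleting the two adjacent zeros gives \eqref{arc} with $N=5$. By (I) we may therefore assume that $c$ is linear. Choose $\alpha_3=0$ and $\alpha_1=\alpha_2=\alpha_4=\alpha_5=\dot c/2$, and put
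\[
v_2=v_5=c/2,\qquad v_6=-v_1=Y,\qquad v_3=-v_4=w,\qquad v_7=\sigma-c .
\]
Equations \eqref{cons} reduce to
\[
\dot Y=Y^2-\tfrac14c^2,\qquad\dot w=w^2-\tfrac14c^2-\lambda,\qquad\lambda=-2Y^2+\text{holomorphic}.
\]
The first equation has a solution $Y=-1/(t-t_0)+\cdots$ for any $t_0$. With $w=-\dot\chi/\chi$, the second becomes $\ddot\chi+(2Y^2+\text{holomorphic})\chi=0$. Its exponents at $t_0$ are $(1\pm i\sqrt7)/2$. Their difference is not an integer, so $w$ is multivalued when $\chi$ is the sum of the two Frobenius solutions. This completes the proof of (III).

\section{Reduced Solutions as Limits of Unconstrained Solutions}

A solution of a Dirac-reduced system does not in general solve the original one, because $\lambda\neq0$. We now show that for $N=2n+1$ and $k=N-1$, the last bond of the chain can supply the constraint force. The idea of realizing a constraint by a stiff potential is due to Rubin and Ungar \cite{RU}, and the integration paths below are standard in complex singular perturbation theory \cite{Wasow}.

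Fix $b_1,\dots,b_{N-1}$ and admissible $u_0$ and $c$. For $\epsilon>0$ choose
\[
\begin{array}{lll}
u_N=c+\epsilon^{-2},&b_N=\dot c-\epsilon^{-4}&\text{in type }A,\\[2pt]
u_N=1/(\epsilon c),&b_N=-\dot c/c-\epsilon^{-1}&\text{in type }D .
\end{array}
\]
Then $u_N$ is admissible and $b_N$ is constant, so the unconstrained chain is $\X_N$. With $\xi=u_{N-1}-c$, the last bond contributes
\[
u_N\dot u_{N-1}-h_N\simeq\begin{cases}-\epsilon^{-2}\xi^2+\frac13\xi^3,&\text{type }A,\\[2pt] \frac12\epsilon^{-2}\xi^2/c^2,&\text{type }D.\end{cases}
\]
Let $\zeta=(q_i,p_i)_{i<n}$ and $y=u_{N-2}$. By \eqref{kin},
\[
L\simeq\sum_{i<n}p_i\dot q_i-y\dot\xi-\mathcal K(t,\zeta,y,\xi)-\tfrac12\epsilon^{-2}g\,\xi^2,
\]
where $g=2$ in type $A$ and $g=-c^{-2}$ in type $D$. The function $\mathcal K$ is polynomial in $\zeta,y,\xi$ and independent of $\epsilon$. At $\xi=0$ it is quadratic in $y$, with second derivative $m=2c$ in type $A$ and $m=c^2-u_0^2$ in type $D$. Its value at the critical point $y_*(t,\zeta)$ is the Hamiltonian of $\X_{N-1}$.

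Put $\xi=\epsilon\eta$ and $y=y_*+w$. The equations $\dot\xi=-\partial_y\mathcal K$ and $\dot y=\partial_\xi\mathcal K+\epsilon^{-2}g\xi$ become
\[
\epsilon\dot\eta=-mw+O(\epsilon),\qquad\epsilon\dot w=g\eta+O(\epsilon).
\]
Let $\omega^2=-mg$ and $w_\pm=g\eta\pm\omega w$, and use $\vartheta=\int_{t_0}^t\omega\,dt$ as the time. We obtain
\[
\epsilon w_\pm'=\pm w_\pm+\epsilon F_\pm,\qquad\zeta'=Z .
\]
Here $F_\pm$ and $Z$ are holomorphic in $\vartheta$ and polynomial in $\zeta,w_\pm,\epsilon$. At $w_\pm=0$, $Z$ is the vector field of $\X_{N-1}$.

Given an initial value $\zeta^0$, consider on the square $|\mathrm{Re}\,\vartheta|+|\mathrm{Im}\,\vartheta|\le r$ the equations
\[
w_\pm(\vartheta)=\int_{\pm r}^\vartheta e^{\pm(\vartheta-\vartheta')/\epsilon}F_\pm\,d\vartheta',\qquad\zeta(\vartheta)=\zeta^0+\int_0^\vartheta Z\,d\vartheta',
\]
with straight paths of integration. On these paths $\mathrm{Re}\,(\pm(\vartheta-\vartheta'))\le-|\vartheta-\vartheta'|/\sqrt2$. So the first integral operator has norm at most $\sqrt2\,\epsilon$, and the second has norm at most $r$.

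Consider functions continuous on the square and holomorphic inside, with the supremum norm. For small $r$, and all small $\epsilon$, the right-hand sides define a contraction of the unit ball about $(\zeta^0,0,0)$. Its fixed point solves the unconstrained system and satisfies $w_\pm=O(\epsilon)$.

The equation for $\zeta$ is then an $O(\epsilon)$ perturbation of the contraction that defines the solution of $\X_{N-1}$ through $\zeta^0$. Hence $u_1,\dots,u_{N-2}$ converge uniformly to that solution, with error $O(\epsilon)$, and $u_{N-1}=c+O(\epsilon^2)$. This proves (IV).

\section{Example of reduction for $N=5$. The Painlev\'e VI Equation}

Take the fourth order system \eqref{HV} of type $D_5^{(1)}$ and impose
\[
q_2=c=\frac{\tau+1}{2\tau}.
\]
In chain variables this is $u_4/u_0=1/\tau$, so $u_4$ is admissible and the reduced null root is $1$. Write $q=q_1$, $p=p_1$ and
\[
R=q\big((q-1)p+\alpha_2\big),\qquad\Gamma=\beta_2(1-c)-\beta_2'c+\frac1{2\tau}.
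\]
The secondary constraint is $c(c-1)(2p_2+\tau)+2R+\Gamma=0$. Substituting it into $H-p_2\,dc/d\tau$ gives
\[
\tau\bar H\simeq q(q-1)p^2+\big(\alpha_0(1-q)-\alpha_1q\big)p-\frac{R(R+\Gamma)}{c(c-1)} .
\]
The coefficient of $p^2$ is proportional to $q(q-1)(q-c)(q+c-1)$, so the reduction has created two new singular values of $q$. The transformation \eqref{mob} becomes
\[
Q=\frac{(1+\tau)(2\tau q+1-\tau)}{4\tau q},\qquad s=\frac{(1+\tau)^2}{4\tau}.
\]
The function $Q(s)$ satisfies the sixth Painlev\'e equation, whose four standard constants are here
\[
\tfrac12\alpha_0^2,\qquad-\tfrac12(\alpha_3+\alpha_4+\alpha_5)^2,\qquad\tfrac12\alpha_3^2,\qquad\tfrac12(1-\alpha_1^2).
\]
They are arbitrary. By (IV), every solution of Painlev\'e VI is locally a limit of solutions of the coupled Painlev\'e V system.

For general $n$, the same constraint on $q_n$ takes $\D_{2n+1}$ to $\D_{2n}$, with the same $s$. It keeps $\alpha_0,\dots,\alpha_{2n-1}$, and the last parameter becomes $\alpha_{2n-1}+\alpha_{2n}+\alpha_{2n+1}$.

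\section{Outlook}

In the chain variables, Dirac reduction amounts to prescribing one more boundary value. This gives the reductions of types $A$ and $D$ at once, and it connects the two coupled Painlev\'e VI systems. The classification (III) covers only odd $N$ and regular constraints. Other constraints can give rational or algebraic Hamiltonians, and we have not classified them. It also remains to describe the splitting in terms of Lax pairs, to decide whether reductions at the other sites are limits as in (IV), and to treat systems of type $E$.

\begin{thebibliography}{99}
\bibitem{Adler} V.E. Adler, Physica D {\bf 73}, 335--351 (1994).
\bibitem{AH} V.E. Adler and I.T. Habibullin, Funct. Anal. Appl. {\bf 31}, 75--85 (1997).
\bibitem{AMS} V.E. Adler, V.G. Marikhin and A.B. Shabat, Theor. Math. Phys. {\bf 129}, 1448--1465 (2001).
\bibitem{AGZ12} H. Aratyn, J.F. Gomes and A.H. Zimerman, A symmetry reduction technique for higher order Painlev\'e systems, arXiv:1204.5098.
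\bibitem{AGZ22} H. Aratyn, J.F. Gomes and A.H. Zimerman, Open Commun. Nonlinear Math. Phys. {\bf 2}, 106--121 (2022), arXiv:2109.03869.
\bibitem{FISS} K. Fuji, K. Inoue, K. Shinomiya and T. Suzuki, Higher order Painlev\'e system of type $D^{(1)}_{2n+2}$ and monodromy preserving deformation, arXiv:1011.0276.
\bibitem{HT} M. Henneaux and C. Teitelboim, Quantization of Gauge Systems (Princeton University Press, 1992).
\bibitem{Ince} E.L. Ince, Ordinary Differential Equations (Dover, 1956), Chapter XIV.
\bibitem{JMMS} M. Jimbo, T. Miwa, Y. M\^ori and M. Sato, Physica D {\bf 1}, 80--158 (1980).
\bibitem{NY} M. Noumi and Y. Yamada, Funkcial. Ekvac. {\bf 41}, 483--503 (1998).
\bibitem{RU} H. Rubin and P. Ungar, Comm. Pure Appl. Math. {\bf 10}, 65--87 (1957).
\bibitem{Sas} Y. Sasano, Higher order Painlev\'e equations of type $D_l^{(1)}$, RIMS K\^oky\^uroku {\bf 1473}, 143--163 (2006).
\bibitem{Sas5} Y. Sasano, Four-dimensional Painlev\'e systems of types $D_5^{(1)}$ and $B_4^{(1)}$, arXiv:0704.3386.
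\bibitem{SY} Y. Sasano and Y. Yamada, RIMS K\^oky\^uroku Bessatsu {\bf B2}, 215--225 (2007).
\bibitem{Suz} T. Suzuki, A class of higher order Painlev\'e systems arising from integrable hierarchies of type $A$, arXiv:1002.2685.
\bibitem{Tsuda} T. Tsuda, J. Reine Angew. Math. {\bf 690}, 1--34 (2014).
\bibitem{VS} A.P. Veselov and A.B. Shabat, Funct. Anal. Appl. {\bf 27}, 81--96 (1993).
\bibitem{Wasow} W. Wasow, Asymptotic Expansions for Ordinary Differential Equations (Interscience, 1965).
\bibitem{WMTB} T.T. Wu, B.M. McCoy, C.A. Tracy and E. Barouch, Phys. Rev. B {\bf 13}, 316--374 (1976).
\end{thebibliography}
\end{document}
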